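\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varpi}
\newcommand{\he}{\heartsuit}
\newcommand{\di}{\diamondsuit}
\newcommand{\tyB}{\mathsf{B}}
\newcommand{\tyC}{\mathsf{C}}
\newcommand{\tyD}{\mathsf{D}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Adag}{A_{2n}^{(2)\dagger}}
\newcommand{\no}[1]{[\![#1]\!]}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\wt}{wt}
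\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$X=K$ in every rank]{Deformed universal characters\\ and the $X=K$ theorem in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformed universal characters of Shimozono and Zabrocki are known to give the one-dimensional sums of nonexceptional affine type when the rank is large. We prove that their specializations give the one-dimensional sums in every rank. It follows that the sums attached to any sequence of rectangles are parabolic $q$-analogues of Lusztig type for a Howe dual root system. In finite rank this was known for columns, outside types $B_n^{(1)}$ and $D_n^{(1)}$. A scalar product formula incorporates arbitrary spin factors, so that every tensor product of Kirillov--Reshetikhin crystals is covered.
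\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{One-dimensional sums and universal characters}
Let $\g$ be an affine algebra of nonexceptional type whose classical subalgebra has rank $n$. A tensor product $B$ of Kirillov--Reshetikhin (KR) crystals $B^{r,s}$ is graded by coenergy. Its graded character is
\[
\ch B=\sum_\la \Xb_{\la,B}\,\chi^\la ,
\]
where $\chi^\la$ is an irreducible classical character and $\Xb_{\la,B}$ is the one-dimensional sum.

To a sequence $R$ of rectangles, Shimozono and Zabrocki \cite{SZ2} attached a deformed universal character. Its coefficients $K$ are explicit combinations of one-dimensional sums of type $A$. They conjectured that for large $n$ these coefficients, with shapes transposed, equal both the one-dimensional sums $X$ and the fermionic formulae $M$ of \cite{HKOTT,HKOTY}.

\subsection{Earlier work}
The conjecture is now a theorem. For large rank, $X=K$ is due to Lecouvey, Okado and Shimozono \cite{LOS} and $M=K$ to Okado and Sakamoto \cite{OS}. It is also shown in \cite{LOS} that the large rank sums are stable parabolic Lusztig $q$-analogues. Okado, Schilling and Scrimshaw \cite{OSS2} proved $X=M$ in every rank.

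Less is known about $X=K$ outside the stable range. Choi, Kim and Lee \cite{CKL} expressed Lusztig's $q$-weight multiplicities of type $C$, and of type $B$ for spin weights, through the energy on crystals of large rank. The result closest to ours is that of Gerber, Ion, Lecouvey and Lenart \cite{GILL}. For tensor products of \emph{columns} $B^{r,1}$ in any rank, they identify the one-dimensional sums with $q$-weight multiplicities. They leave types $B_n^{(1)}$ and $D_n^{(1)}$ open.

\subsection{$X=K$ in every rank}
We treat all seven affine families, other than $A_n^{(1)}$, that are listed in \cite{SZ2}. Let $\HH_R$ be the deformed universal character with shapes transposed, and let $B^R$ be the crystal attached to $R$. Theorem \ref{th:main} states that
\[
\ch B^R=\HH_R[x_1+x_1^{-1}+\dots+x_n+x_n^{-1}]
\]
for every $n$ for which $B^R$ is defined. Thus the finite rank sums are obtained from the stable ones by the classical modification rules, and the grading needs no correction.

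Theorem \ref{th:lusztig} converts this into an alternating sum of a $q$-partition function over a Weyl group of type $C$ or $D$. It allows rectangles of all widths, and it includes $B_n^{(1)}$ and $D_n^{(1)}$.

In the three twisted families of type $A$, every tensor product of KR crystals is some $B^R$. In the other four families there are spin factors that do not come from rectangles. Theorem \ref{th:spin} handles any number of these, by pairing $\HH_R$ with a series that depends on the spin factors alone.

\subsection{Creation operators and $Q$-systems}
We create $\HH_R$ by vertex operators which become $q$-difference operators when residues are taken. On a general symmetric function a residue at infinity obstructs this. The main observation is a degree bound, Lemma \ref{lem:degree}, which removes the obstruction when rectangles are added in order of width.

The passage from difference operators to $M$ follows ideas of Di Francesco and Kedem. They realized the quantum $Q$-systems by limits of operators of Macdonald, van Diejen and Rains \cite{DK2,DK3}. They also derived fermionic formulae from quantum $Q$-systems, using polynomiality to discard negative vacancy numbers \cite{DK1}. Lin \cite{Li1,Li2} extended that derivation to the remaining types other than $A_{2n}^{(2)}$. Proposition \ref{pp:Q} and Theorem \ref{th:create} are versions of these results. We prove them in full, because we need them for our presentation of the operators and for both $A_{2n}^{(2)}$ and $\Adag$. The stable theorems of \cite{LOS,OS} are not used.

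\subsection{Outline of paper}
Section \ref{sec:pleth} introduces $\HH_R$ and its creation operators. Section \ref{sec:roots} fixes the root data and recalls $X=M$. Section \ref{sec:finite} specializes the operators to finite rank. Section \ref{sec:Q} proves the relations among them, and Section \ref{sec:ferm} shows that they create the fermionic formula. The main theorems are in Section \ref{sec:XMK}.

\section{Plethystic formulae}\label{sec:pleth}

Let $q=t^2$ and $\KK=\mathbb{Q}(t^{1/2})$, and let $\La$ be the ring of symmetric functions over $\KK$. We use plethystic notation, with $\Omega[X]=\sum_k h_k[X]$ and $Z^*=\sum_i z_i^{-1}$. The adjoint of multiplication by $F$ is $F^\perp$, and $\CT$ is the constant term. We write $\doteq$ for equality up to a nonzero factor in $\KK$. Operators $E,E'$ \emph{quasi-commute} if $EE'\doteq E'E$. Put $X_n=\sum_{i=1}^n(x_i+x_i^{-1})$.

\subsection{Universal characters}
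Fix symbols $\he,\di\in\{\tyB,\tyC,\tyD\}$ and set
\[
u_\tyB(z)=1+z,\qquad u_\tyC(z)=1,\qquad u_\tyD(z)=1-z^2 .
\]
Let $\mathcal P^\tyB$, $\mathcal P^\tyC$, $\mathcal P^\tyD$ consist of all partitions, those with even rows, and those with even columns. Littlewood's identities read
\[
\sum_{\kappa\in\mathcal P^\di}s_\kappa[Z]=\prod_i u_\di(z_i)\prod_{i\le j}(1-z_iz_j)^{-1}.
\]
Let $\sigma_\la$ be the result of skewing $s_\la$ by the symmetric series $\prod_i u_\he(z_i)\prod_{i<j}(1-z_iz_j)$. If $\la$ has at most $n$ parts, then $\sigma_\la[X_n]$ is the irreducible character $\chi^\la$ of type $\he_n$. The exception is $\he=\tyD$ with $\la_n>0$, where it is the sum of the two characters with last coordinate $\pm\la_n$. For other $\la$, the modification rules express $\sigma_\la[X_n]$ as zero or one of these, up to sign \cite{KT}.

\subsection{Type $A$}
For $Z=z_1+\dots+z_r$, the parabolic Hall--Littlewood operators of \cite{SZ1}, with parameter $q^{-1}$, are given by
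\[
\tB(Z)F=\sum_{\nu\in\Z^r}z^\nu\tB_\nu F=\prod_{i<j}(1-z_j/z_i)\,\Omega[ZX]\,F[X+(q^{-1}-1)Z^*].
\]
The index $\nu$ straightens as it does for Schur functions, and
\begin{equation}\label{eq:compose}
\tB(Z)\tB(Z')=\Omega[q^{-1}Z^*Z']\,\tB(Z,Z').
\end{equation}
Let $R=(R_1,\dots,R_k)$ be a sequence of rectangles $R_i=(s_i^{r_i})$ with $s_1\ge\dots\ge s_k$. Put $|R|=\sum|R_i|$ and $\|R\|=\sum_{i<j}|R_i\cap R_j|$, and define
\[
G_R=q^{\|R\|}\,\tB_{R_1}\cdots\tB_{R_k}1 .
\]

Let $\ell=\sum s_i$. Split variables $v_1,\dots,v_\ell$ into consecutive blocks, one of size $s_i$ for each $R_i$, arranged so that the heights weakly increase. Let $h_i$ be the height of the rectangle whose block contains $v_i$. Write $i\prec j$ if $v_i$ is in an earlier block than $v_j$. We use two known facts:
\begin{equation}\label{eq:typeA}
G_R=\sum_\nu\Xb^A_{\nu,R}(q)\,s_\nu
=\CT_v\;v^{-h}\,\frac{\prod_{i<j}(1-v_i/v_j)}{\prod_{i\prec j}(1-qv_i/v_j)}\prod_{i}\prod_{x\in X}(1+xv_i).
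\end{equation}
The first equality is $X=K$ in type $A$, with $\Xb^A$ the one-dimensional sum of that type \cite{SZ1,Sh1,Sh3,ScW}. The second is the transpose duality of generalized Kostka polynomials \cite{ScW,Sh2}. Denominators in the variables $v$ are always expanded in powers of $t$.

\subsection{Deformed characters}
Define
\[
g(z)=\frac{u_\he(z)u_\di(tz)}{1-qz^2},\qquad
\Gamma[Z]=\prod_i g(z_i)\prod_{i<j}\frac{1-z_iz_j}{1-qz_iz_j},\qquad
\HH_R=\Gamma^\perp G_R .
\]
Let $\delta=\deg u_\he+\deg u_\di-2$ be the degree of $g$. By Littlewood's identities,
\begin{equation}\label{eq:K}
\HH_R=\sum_\mu K_{\mu,R}\,\sigma_\mu,\qquad
K_{\mu,R}=t^{|R|-|\mu|}\sum_\nu\sum_{\kappa\in\mathcal P^\di}c^\nu_{\mu\kappa}\,\Xb^A_{\nu,R}(q),
\end{equation}
where $c^\nu_{\mu\kappa}$ is the Littlewood--Richardson coefficient. These are the $K$ polynomials of \cite{SZ2} with all shapes transposed.

The operator $\Gamma^\perp$ multiplies $\prod(1+xv_i)$ by $(\omega\Gamma)[V]$, where $V=\sum v_i$. So \eqref{eq:typeA} gives
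\begin{equation}\label{eq:CT}
\HH_R=\CT_v\;v^{-h}\,\frac{\mathcal N(v)}{\mathcal D_R(v)}\prod_i\prod_{x\in X}(1+xv_i),
\end{equation}
where
\begin{align*}
\mathcal N(v)&=\prod_{i<j}(1-v_i/v_j)(1-v_iv_j)\prod_i\frac{1-v_i^2}{u_\he(-v_i)},\\
\mathcal D_R(v)&=\prod_{i\prec j}(1-qv_i/v_j)\prod_{i<j}(1-qv_iv_j)\prod_i u_\di(-tv_i).
\end{align*}

\subsection{Creation operators}
Put $H_\nu=\Gamma^\perp\tB_\nu(\Gamma^\perp)^{-1}$ and $H_{r,s}=H_{(s^r)}$. Then $\HH_R=q^{\|R\|}H_{R_1}\cdots H_{R_k}1$. Since $\Gamma[X+z]=g(z)\,\Omega[(q-1)zX]\,\Gamma[X]$, we have
\begin{equation}\label{eq:Hs}
H_sF=\CT_z\;z^{-s}g(z)\,\Omega[zX]\,F[X+(q-1)z+(q^{-1}-1)z^{-1}].
\end{equation}
Write $\prod_{1\le i<j\le r}(1-q^{-1}z_j/z_i)=\sum_\beta c_\beta z^{-\beta}$. By \eqref{eq:compose},
\begin{equation}\label{eq:Hrs}
H_{r,s}=\sum_\beta c_\beta\,H_{s+\beta_1}\cdots H_{s+\beta_r},
\qquad \sum_i\beta_i=0,\quad 1-i\le\beta_i\le r-i .
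\end{equation}

The next relation is known in type $A$ \cite{DK2}.

\begin{lemma}\label{lem:comm}
If $|k-s|\le r$ then $H_kH_{r,s}=q^{k-s}H_{r,s}H_k$.
\end{lemma}
\begin{proof}
Let $\nu(b)=(s+b,s^{r-1},k-b)$. By \eqref{eq:compose} and the Pieri rule for $GL_r$,
\[
H_{r,s}H_k=\sum_{b\ge0}q^{-b}H_{\nu(b)},\qquad
H_kH_{r,s}=q^{k-s}\sum_{b\ge k-s}q^{-b}H_{\nu(b)} .
\]
If $b$ occurs in only one of the sums, then $\nu(b)+(r,\dots,1,0)$ has a repeated entry, so $H_{\nu(b)}=0$.
\end{proof}

For $F\in\La$ let $\dg F$ be the degree in $y$ of $F[X+(q-1)y]$, where $y$ is a single variable.

\begin{lemma}\label{lem:degree}
$\dg(H_{r,s}F)\le\max(\dg F,\,s+r-1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:Hrs} we may take $r=1$. Skewing commutes with the substitution $X\mapsto X+(q-1)y$, so we may replace $H_s$ by $\tB_s$. Now
\[
(\tB_sF)[X+(q-1)y]=\CT_z\;z^{-s}\,\Omega[zX]\,\frac{1-yz}{1-qyz}\,F[X+(q-1)y+(q^{-1}-1)z^{-1}].
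\]
The last factor equals $F[X]$ when $qyz=1$. It is therefore $F[X]+(1-qyz)F_1$, where $F_1$ is a Laurent polynomial in $z$ and a polynomial in $y$ of degree less than $\dg F$. The second summand contributes degree at most $\dg F$. The first contributes $F[X]\,h_s[X+(q-1)y]$, which has degree at most $s$.
\end{proof}

\section{Root systems and fermionic formulae}\label{sec:roots}

Let $\ep_1,\dots,\ep_n$ be an orthonormal basis of $\R^n$. Put $\ep_{[r]}=\ep_1+\dots+\ep_r$, $\ep=\ep_{[n]}$ and $x_i=e^{-\ep_i}$. We attach the following data to $\g$. Its classical subalgebra has type $\he_n$, with Weyl group $W$ and simple reflections $s_a$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
\g&\he\,\di&\al_n&\vp_n&\theta_n&q_n&B^{(s^{n'})}&\Pi_{a,j}\ \ (a\ge n')\\ \hline
B_n^{(1)}&\tyB\,\tyD&\ep_n&\ep/2&1/2&q&B^{n,2s}&B^{n-1,\lceil j/2\rceil}\otimes B^{n-1,\lfloor j/2\rfloor}\\
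C_n^{(1)}&\tyC\,\tyC&2\ep_n&\ep&2&q&B^{n,\lceil s/2\rceil}\otimes B^{n,\lfloor s/2\rfloor}&B^{n-1,2j}\\
D_n^{(1)}&\tyD\,\tyD&\ep_{n-1}+\ep_n&\ep/2&1&q&B^{n-1,s}\otimes B^{n,s}&B^{n-2,j}\\
D_{n+1}^{(2)}&\tyB\,\tyB&\ep_n&\ep/2&1&t&B^{n,s}\otimes B^{n,s}&B^{n-1,j}\\
A_{2n-1}^{(2)}&\tyC\,\tyD&2\ep_n&\ep&1&q^2&B^{n,s}&B^{n-1,j}\otimes B^{n-1,j}\\
A_{2n}^{(2)}&\tyC\,\tyB&\ep_n&\ep&1&q&B^{n,s}&B^{n-1,j}\otimes B^{n,j}\\
\Adag&\tyB\,\tyC&\ep_n&\ep&1&q&B^{n,s}&B^{n-1,j}\otimes B^{n,j}
\end{array}
\]
For $a<n$ let $\al_a=\ep_a-\ep_{a+1}$, $\theta_a=1$, $q_a=q$ and $\vp_a=\ep_{[a]}$, except that $\vp_{n-1}=\ep/2-\ep_n$ in type $D_n^{(1)}$. Put $\eta_a=\vp_a/\theta_a$, so that $q_a=q^{(\eta_a,\al_a)}$, and let $P=\bigoplus\Z\vp_a$. The crystal $B^{a,j}$ has highest weight $j\vp_a$. We call $\theta_aj$ its \emph{width}. The \emph{spin nodes} are the node $n$ in the first four rows and the node $n-1$ of $D_n^{(1)}$.

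Let $n'=n-1$ in type $D_n^{(1)}$ and $n'=n$ otherwise. For a rectangle of height $r<n'$ put $B^{(s^r)}=B^{r,s}$; for height $n'$ use the table. If all heights in $R$ are at most $n'$, let $B^R=\bigotimes_iB^{R_i}$. For $a<n'$ put $\Pi_{a,j}=B^{(j^{a-1})}\otimes B^{(j^{a+1})}$; for $a\ge n'$ use the table. Factors $B^{0,j}$ are omitted, and $B^{a,0}$ is the trivial crystal.

Let $B$ have $L^{(a)}_j$ factors $B^{a,j}$, and put $\wt B=\sum jL_j^{(a)}\vp_a$. A \emph{configuration} is a finitely supported family $m=(m_j^{(a)})$ of nonnegative integers, with $1\le a\le n$ and $j\ge1$. Set
\begin{gather*}
\langle aj,bk\rangle=\frac{(\al_a,\al_b)}{\theta_a\theta_b}\min(\theta_aj,\theta_bk),\qquad
cc(m)=\frac12\sum_{a,j,b,k}\langle aj,bk\rangle\,m_j^{(a)}m_k^{(b)},\\
p_j^{(a)}=\sum_{b,k}\min(\theta_aj,\theta_bk)\,\frac{(L_k^{(b)}\vp_b-m_k^{(b)}\al_b,\ \al_a)}{\theta_b\,(\vp_a,\al_a)},\qquad
\la(m)=\wt B-\sum_{a,j}jm_j^{(a)}\al_a .
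\end{gather*}
For every $p\in\Z$ let $\qbin{p+m}{m}_q=(q^{p+1};q)_m/(q;q)_m$. Define
\begin{equation}\label{eq:term}
\mathrm w(m)=q^{cc(m)}\prod_{a,j}\qbin{p_j^{(a)}+m_j^{(a)}}{m_j^{(a)}}_{q_a}.
\end{equation}
In type $\Adag$, each factor with $a=n$ and $j$ odd is replaced by $t^m\qbin{p+m-1}{m}_q$, where $p=p_j^{(n)}$ and $m=m_j^{(n)}$. This counts the half-integer riggings of \cite{OSS1}. For dominant $\la$ the fermionic formula \cite{HKOTT,HKOTY,OSS1} is
\[
\Mb_{\la,B}=\sum_{\la(m)=\la,\ \text{all }p_j^{(a)}\ge0}\mathrm w(m).
\]
We grade $B$ by coenergy, normalized to vanish in weight $\wt B$. The grading variable is $t$ if $\di=\tyB$ and $q$ otherwise.

\begin{theorem}[\cite{OSS2}]\label{th:XM}
$\Xb_{\la,B}=\Mb_{\la,B}$ for every $\g$ in the table, every $B$ and every dominant $\la$.
\end{theorem}

\section{Creation operators in finite rank}\label{sec:finite}

\subsection{Specialization}
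For $\nu\in\frac12\Z^n$ let $T_\nu$ be the substitution $x_i\mapsto q^{\nu_i}x_i$, so that $T_\nu e^\mu=q^{-(\nu,\mu)}e^\mu T_\nu$. A \emph{difference operator} is a finite sum $\sum c_\nu T_\nu$ whose coefficients are rational in the $x_i^{1/2}$. Its \emph{shifts} are the $\nu$ with $c_\nu\ne0$.

The function $g(z)\Omega[zX_n]$ has simple poles at $\xi=x_i^{\pm1}$ and possibly at $\xi=\pm t^{-1}$. Put $T_\xi=T_{\pm\ep_i}$ in the first case and $T_\xi=1$ in the second. Define
\begin{gather*}
A(\xi)=-\Res_{z=\xi}\,g(z)\Omega[zX_n]\frac{dz}z,\qquad
D_s=\sum_\xi\xi^{-s}A(\xi)\,T_\xi,\\
D_{r,s}=\sum_\beta c_\beta\,D_{s+\beta_1}\cdots D_{s+\beta_r},
\end{gather*}
with $c_\beta$ as in \eqref{eq:Hrs}.

\begin{prop}\label{pp:special}
If $r\le n$ and $\dg F\le s-r+2n-\delta$, then $(H_{r,s}F)[X_n]=D_{r,s}(F[X_n])$.
\end{prop}
\begin{proof}
Let $r=1$ and put $X=X_n$ in \eqref{eq:Hs}. The function whose constant term is taken is rational in $z$, of degree at most $-s+\delta-2n+\dg F<0$. So there is no residue at infinity, and the constant term is minus the sum of the residues at the poles $\xi$. At $z=\xi$ the last factor of \eqref{eq:Hs} equals $T_\xi(F[X_n])$. This proves the case $r=1$.

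In general apply this case to each factor in \eqref{eq:Hrs}. The $i$-th factor has index at least $s-i+1$. By Lemma \ref{lem:degree} it acts on a function with $\dg\le\max(\dg F,\,s+r-i-1)$. This is at most $s-i+2n-\delta$, as required.
\end{proof}

\subsection{Spin operators}
For $c\in\frac12\Z$ define
\[
S^\he_c=\sum_{\varepsilon\in\{\pm1\}^n}a(x_1^{\varepsilon_1},\dots,x_n^{\varepsilon_n})\,T_{\varepsilon/2},
\qquad a(x)=\frac{\prod_ix_i^{-c}\,u_\he(x_i)}{\prod_{i\le j}(1-x_ix_j)} .
\]
These are degenerate forms of the operators of Macdonald and Rains \cite{Ra}. Write $S_c^\tyD=S_c^++S_c^-$ according to the sign of $\prod\varepsilon_i$. A prime on $D_k$, and later on $\Psi$, means that $\he$ and $\di$ are interchanged.

\begin{lemma}\label{lem:window}\
\begin{enumerate}
\item If $r\le n$ and $|k-s|\le\min(r,\,2n-r-\delta)$, then $D_kD_{r,s}=q^{k-s}D_{r,s}D_k$.
\item Suppose that $c\in\Z$ or $\tyC\notin\{\he,\di\}$. If
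\[
\deg u_\di-n-1\le k-2c\le n+1-\deg u_\he,
\]
then $D_kS_c^\he=t^{k-2c}S_c^\he D'_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $F\in\La$ and $k-s$. For large $s$, Lemmas \ref{lem:comm} and \ref{lem:degree} and Proposition \ref{pp:special} show that the two sides agree on $F[X_n]$. As a function of $s$, their difference on $F[X_n]$ is a finite sum $\sum c_ib_i^s$ with $b_i\ne0$. Hence it vanishes for all $s$. Distinct $T_\nu$ restrict to distinct homomorphisms on the ring of all $F[X_n]$. These are linearly independent by Dedekind's lemma, so the operators are equal.

(2) Both sides are invariant under signed permutations. It suffices to compare the coefficients of $T_{\ep/2+\ep_1}$ and $T_{\ep/2}$. On both sides the first is
\[
\frac{a(x)\,q^{-c}x_1^{-k}\,u_\di(tx_1)\,u_\he(qx_1)}{(1-qx_1^2)(1-q^2x_1^2)\prod_{j>1}(1-qx_1x_j)(1-x_1/x_j)} .
\]
For the second, consider the form
\[
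\frac{a(x)\,(1-q^{-1})\,q^cz^{2c-k}\,u_\di(tz)\,u_\he(q^{-1}z^{-1})}{(1-qz^2)(1-q^{-2}z^{-2})\prod_j(1-z/x_j)(1-q^{-1}x_j/z)}\,\frac{dz}z .
\]
The terms $\xi=x_i$ and $\xi=\pm t^{-1}$ of $D_k$ contribute to the left side the negatives of its residues at $z=\xi$. The corresponding terms of $D_k'$ contribute to the right side its residues at $z=x_i/q$ and $z=\pm q^{-1}$. At $-t^{-1}$ and $-q^{-1}$ this comparison produces a sign $(-1)^{2c}$. But if $c\notin\Z$, those terms and residues vanish, since $u_\he(-1)=u_\di(-1)=0$. The inequalities say that the form is regular at $\infty$ and at $0$. The residue theorem finishes the proof.
\end{proof}

Define $Q_{a,j}=D_{a,j}$ if $a$ is not a spin node. At the spin nodes put
\begin{align*}
B_n^{(1)}&:\quad Q_{n,2k}=D_{n,k},\qquad Q_{n,2k+1}=t^{n(k+1)/2}\,S^\tyB_{k/2}\,S^\tyD_{(k+1)/2},\\
C_n^{(1)}&:\quad Q_{n,j}=S^\tyC_j,\\
D_n^{(1)}&:\quad Q_{n,j}=S^+_{j/2},\qquad Q_{n-1,j}=S^-_{j/2},\\
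D_{n+1}^{(2)}&:\quad Q_{n,j}=S^\tyB_{j/2}.
\end{align*}
These operators commute with $W$. By Proposition \ref{pp:special} and the Weyl denominator formula,
\begin{equation}\label{eq:vacuum}
Q_{a,0}\,1=1 .
\end{equation}

\subsection{Action on series}
The \emph{height} of a weight $\mu$ is $\sum_i(n+1-i)\mu_i$. It is positive on positive roots and on each $\vp_a$. Let $\cS$ be the ring of series $\sum_{\mu\in P}c_\mu e^\mu$ with finitely many terms above any given height. Expanding coefficients in $\cS$ makes our operators act continuously on $\cS$. Let $\cS_a$ be the subring of $s_a$-invariant series. Then $\bigcap_a\cS_a=\KK[P]^W$.

\begin{lemma}\label{lem:invariant}
Each $\cS_a$ is preserved by $D_s$ and by the operators $S$ used in the definition of the $Q_{b,j}$. In type $\Adag$ it is also preserved by $S^\tyB_c$ and $S^\tyC_c$ for $c\in\Z$.
\end{lemma}
\begin{proof}
Let $E$ be one of these operators. By continuity it suffices to consider an $s_a$-invariant $F\in\KK[P]$. Then $EF$ is an $s_a$-invariant rational function. Its denominator is a product of factors $1-ce^{-\beta}$, with $\beta$ a positive multiple of a positive root. A factor with $\beta\notin\R\al_a$, multiplied by its image under $s_a$, is a unit of $\cS_a$.

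The other poles are simple. They come from $1-e^{-\beta_a}$, where $\beta_a=\vp_a-s_a\vp_a$, and, if $a=n$ and $E=D_s$, from $x_n^{\pm1}=\zeta$ with $\zeta$ a pole of $g$. At $x_n=\zeta$ the functions $A(x_n)$ and $A(\zeta)$ have opposite residues, and $T_{\ep_n}F=s_nF=F$. So this pole cancels, and by symmetry so does the one at $x_n^{-1}=\zeta$. Finally, an $s_a$-invariant quotient $N/(1-e^{-\beta_a})$ with $N\in\KK[P]$ is half the image of $N$ under a Demazure operator. It therefore lies in $\KK[P]$.
\end{proof}

\section{Relations among the operators}\label{sec:Q}

\subsection{Reduction to rank one}
Define the series
\[
\Psi=\prod_{i<j}(x_i/x_j;q)_\infty(x_ix_j;q)_\infty\prod_i\prod_{k\ge0}\frac{1-q^kx_i^2}{u_\he(q^kx_i)\,u_\di(q^ktx_i)} .
\]
A difference operator $E$ has \emph{type} $(\mu,\nu)$ if its shifts lie in $\nu-\sum\R_{\ge0}\al_a$ and its term of shift $\nu$ is $c\,\Psi^{-1}e^\mu T_\nu\Psi$ with $c\in\KK^\times$. We call this the \emph{top term} and put $\no E=c^{-1}E$. Types add under composition.

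Let $J$ be a single node, or the set $\{n-1,n\}$ in type $D_n^{(1)}$. Let $\R_J$ be the span of the $\al_a$ with $a\in J$. Let $\Psi_J$ be $\Psi$ without the factors that depend only on the $e^{\al_a}$, $a\in J$. It is $s_a$-invariant for $a\in J$. The \emph{$J$-face} of $E$ is $\Psi_JE_J\Psi_J^{-1}$, where $E_J$ is the sum of the terms of $E$ with shift in $\nu+\R_J$. The face of a product is the product of the faces.

\begin{lemma}\label{lem:face}\
\begin{enumerate}
\item $D_{r,s}$ has type $(s\ep_{[r]},\ep_{[r]})$ for $r\le n'$, and $Q_{a,j}$ has type $(j\vp_a,\eta_a)$. In both cases $c=1$.
\item Let $\g\ne D_n^{(1)}$. The $\{n\}$-faces of $D_{n,s}$ and $\no{S_c^\he S_{s-c}^\di}$ are $e^{s\ep_{[n-1]}}T_{\ep_{[n-1]}}$ times the rank one operators $D_s$ and $\no{S_c^\he S_{s-c}^\di}$ in the variable $x_n$.
\item The $J$-face of $Q_{a,j}$ is $e^{j\vp_a}T_{\eta_a}$ if $a\notin J$. If $a\in J$ it is
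\begin{equation}\label{eq:face}
\frac{e^{j\vp_a}}{1-e^{-\al_a}}\,T_{\eta_a}+\frac{e^{j(\vp_a-\al_a)}}{1-e^{\al_a}}\,T_{\eta_a-\al_a/\theta_a},
\end{equation}
except for $a=n$ in types $A_{2n}^{(2)}$ and $\Adag$.
\end{enumerate}
\end{lemma}
\begin{proof}
A term of $D_{r,s}$ is indexed by a sequence of poles $\xi_1,\dots,\xi_r$. It contains the factor $\prod_{i<j}(1-q^{-1}z_j/z_i)$, where $z_i=T_{\xi_1}\cdots T_{\xi_{i-1}}(\xi_i)$. If a coordinate of the total shift has absolute value at least $2$, then $z_j=qz_i$ for some $i<j$, and the term vanishes. So the shifts lie in $\{0,\pm1\}^n$ and have at most $r$ nonzero coordinates. In particular they lie in the convex hull of $W\ep_{[r]}$.

Suppose the $\xi_i$ involve distinct variables and at most one is constant. For two of them,
\[
\frac{T_\xi(A(\xi'))}{A(\xi')}=\frac{(1-\xi\xi')(1-\xi'/\xi)}{(1-q\xi\xi')(1-q^{-1}\xi'/\xi)} .
\]
The sum of the coefficients over all orderings of the $\xi_i$ is therefore
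\[
\prod_i\xi_i^{-s}A(\xi_i)\prod_{i\ne j}(1-\xi_i/\xi_j)\prod_{i<j}\frac{1-\xi_i\xi_j}{1-q\xi_i\xi_j}.
\]
Taking $\xi_i=x_i$ gives the top term in (1). The $\{n\}$-face of $D_{n,s}$ comes from the poles $x_1,\dots,x_{n-1},\xi$ with $\xi\in\{x_n^{\pm1},\pm t^{-1}\}$, and the same formula gives (2) for it.

The term of $S_c^\he$ with shift $\ep/2$ is $\Psi^{-1}e^{c\ep}T_{\ep/2}\Psi'$. This gives (1) at the spin nodes; for $S^-$ use that $\Psi$ is invariant under $x_n\mapsto x_n^{-1}$ in type $D_n^{(1)}$. Together with $s_n$-invariance it also gives the rest of (2).

In (3), the case $a\notin J$ holds because the shifts lie in the convex hull of $W\eta_a$. Let $a\in J$. The terms with shifts $\eta_a$ and $s_a\eta_a$ give \eqref{eq:face}, by $s_a$-invariance. A further shift, namely $\ep_{[n-1]}$, is possible only if $a=n$ and $\eta_n=\ep$. If $\di=\tyD$ it does not occur in $D_{n,s}$, since $g$ has no pole. In the rank one operator $S^\tyB_{k/2}S^\tyD_{(k+1)/2}$, the coefficient of $T_0$ is a multiple of $x^{1/2}/(1-x)+x^{-1/2}/(1-x^{-1})=0$.
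\end{proof}

\begin{lemma}\label{lem:reduce}
Let $E_i$ be finitely many operators of types $(\mu_i,\nu_i)$, with $\mu_i-\mu_1$ and $\nu_i-\nu_1$ in $\R_J$. Suppose that for each $b\notin J$ there is an $l$ such that every $E_i$ quasi-commutes with $Q_{b,l}$ and $Q_{b,l+1}$. Then any $\KK$-linear relation among the $J$-faces of the $E_i$ holds among the $E_i$.
\end{lemma}
\begin{proof}
Let $E$ be the corresponding combination of the $E_i$. Comparing top terms shows that all the $E_i$ have the same commutation scalars. Hence
\[
EQ_{b,k}=q^{(\eta_b,\mu_1)-k(\nu_1,\vp_b)}Q_{b,k}E\qquad(k=l,\,l+1).
\]
Suppose $E\ne0$. Order shifts by a generic linear form that is positive on all $\al_a$, and let $cT_\nu$ be the highest term of $E$. It satisfies the same two relations with the top terms of $Q_{b,l}$ and $Q_{b,l+1}$. These top terms differ by the factor $e^{\vp_b}$, so $(\nu,\vp_b)=(\nu_1,\vp_b)$. As this holds for all $b\notin J$, we get $\nu\in\nu_1+\R_J$. But $E$ has no such shift, by the relation among the faces.
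\end{proof}

\subsection{The quantum $Q$-system}
For a tensor product $B$ of crystals $B^{a,j}$ with $j\ge0$, let $Q[B]=\no{\prod Q_{a,j}}$. There is one operator for each factor, including those with $j=0$, and widths weakly decrease from left to right. By (1) below, the order among equal widths does not matter.

A \emph{cluster} is a set $\{Q_{a,j_a},Q_{a,j_a+1}\}_{1\le a\le n}$ such that the intervals $[\theta_aj_a,\theta_a(j_a+1)]$ have a common point. From the table, $Q[\Pi_{a,j}]$ has type $(2j\vp_a-j\al_a,\ 2\eta_a-\al_a/\theta_a)$. Its factors belong to every cluster with common point $\theta_aj$. Put
\[
\kappa_{a,j}=q_a^{2j+1}\,q^{-\langle aj,aj\rangle/2}\,t^{-o(a,j)},
\]
where $o(a,j)=1$ if $\g=\Adag$, $a=n$ and $j$ is odd, and $o(a,j)=0$ otherwise.

\begin{prop}\label{pp:Q}\
\begin{enumerate}
\item The members of a cluster quasi-commute.
\item $D_{n',s}=Q[B^{(s^{n'})}]$. In type $\Adag$ we have $Q_{n,s}\doteq S^\tyB_{\lceil s/2\rceil}S^\tyC_{\lfloor s/2\rfloor}$.
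\item For $j\ge1$, \ $\no{Q_{a,j-1}Q_{a,j+1}}=\no{Q_{a,j}^2}-\kappa_{a,j}\,Q[\Pi_{a,j}]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $b<a$, where $b$ is not a spin node. By Lemma \ref{lem:window}, $Q_{a,j}$ quasi-commutes with $D_k$ whenever $|k-\theta_aj|\le\theta_a+b$. Indeed, the lemma gives the bound $a$ if $a$ is not a spin node. At the spin nodes it gives the bounds $n-\frac12$, $n+1$, $n-1$, $n$, in the order of the table. In type $D_n^{(1)}$ the identity for $S^\tyD$ splits into identities for $S^+$ and $S^-$, whose shifts lie in different cosets of the root lattice. In all cases the commutation scalar is an exponential function of $k$. By the conditions on $\beta$ in \eqref{eq:Hrs}, $Q_{a,j}$ quasi-commutes with $Q_{b,k}$ for $|k-\theta_aj|\le\theta_a+1$.

This covers all pairs of distinct nodes in a cluster, except the two spin nodes of $D_n^{(1)}$. For those, apply Lemma \ref{lem:reduce} with $J=\{n-1,n\}$. The faces \eqref{eq:face} quasi-commute because $(\al_{n-1},\al_n)=0$.

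Now consider a single node $a$. If $a=n$ and $\g$ is $A_{2n}^{(2)}$ or $\Adag$, then $Q_{n,j}$ and $Q_{n,j+1}$ quasi-commute by Lemma \ref{lem:window}(1). Otherwise put $y=e^{-\al_a}$. By \eqref{eq:face}, the $\{a\}$-face of $\no{Q_{a,i}Q_{a,k}}$ has three terms. The outer two depend only on $i+k$. The middle one is $e^{(i+k)\vp_a}c_{i,k}\,T_{2\eta_a-\al_a/\theta_a}$, where
\[
c_{i,k}=\frac{q_a^{k+1}}{1-y}\left(\frac{y^{k+1}}{q_ay-1}-\frac{y^{i+1}}{q_a-y}\right).
\]
Direct calculation gives
\begin{equation}\label{eq:cik}
c_{j,j+1}=c_{j+1,j},\qquad c_{j,j}-c_{j-1,j+1}=q_a^{j+1}y^j .
\end{equation}
The first identity and Lemma \ref{lem:reduce} complete the proof of (1).

(2) The first assertion is a definition unless $\he=\di$. We use Lemma \ref{lem:reduce} with $J=\{n',n\}$ and $l=s$. Its hypothesis holds by (1) and Lemma \ref{lem:window}. In type $D_n^{(1)}$, both faces consist of the common top term and its three images under $\langle s_{n-1},s_n\rangle$.

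In the other cases we must show, in rank one, that $\no{S_c^\he S_{c'}^\di}=D_s$ for the stated $c$ and $c'=s-c$. The coefficients of $T_{\pm1}$ agree. So the difference is multiplication by a function, which by Lemma \ref{lem:invariant} is a Laurent polynomial invariant under $x\mapsto x^{-1}$. It suffices to see that it vanishes at $x=0$. The coefficient of $T_0$ in $D_s$ is $O(x)$. In $S_c^\he S_{c'}^\di$ it is a multiple of
\[
\frac{x^{c'-c}\,u_\he(x)\,u_\di(t^{-1}x^{-1})}{(1-x^2)(1-q^{-1}x^{-2})}+(x\mapsto x^{-1}).
\]
In each case the numerator lies in the span of $x^{-1},1,x$. So this too is $O(x)$.

(3) By (1), Lemma \ref{lem:reduce} applies with $J=\{a\}$. When the face is \eqref{eq:face} we have $\kappa_{a,j}=q_a^{j+1}$, and the claim is the second identity in \eqref{eq:cik}.

It remains to treat $a=n$ in types $A_{2n}^{(2)}$ and $\Adag$. We must show, in rank one, that
\[
E=D_j^2-qD_{j-1}D_{j+1}-qt^{j-o(n,j)}D_j
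\]
is zero. The coefficients of $T_{\pm2}$ vanish. For $\zeta=\pm t^{-1}$ put $b_\zeta=\frac12\zeta^{-j}u_\he(\zeta)u_\di(t\zeta)$, so that $\sum_\zeta b_\zeta=t^{j-o(n,j)}$. The coefficient of $T_1$ in $D_j^2-qD_{j-1}D_{j+1}$ is
\[
x^{-j}A(x)\sum_\zeta b_\zeta\left(\frac{1-qx/\zeta}{(1-q\zeta x)(1-q^{-1}\zeta/x)}+\frac{1-q\zeta/x}{(1-\zeta x)(1-\zeta/x)}\right).
\]
The bracket equals $q$, because $q\zeta^2=1$. So $E$ has no term in $T_1$, nor, by symmetry, in $T_{-1}$. As in (2), $E$ is multiplication by a symmetric Laurent polynomial. This vanishes at $x=0$, since $A(x)=O(1)$, $A(x^{-1})=O(x^3)$ and $A(\zeta)=O(x)$. Hence $E=0$.
\end{proof}

\section{Creating the fermionic formula}\label{sec:ferm}

An operator on $\cS$ \emph{leads with} $c\,e^\mu T_\nu$, where $c\in\KK^\times$, if it equals $c\,e^\mu T_\nu(1+N)$ with $N$ strictly lowering height. Such an operator is invertible.

Fix a large even integer $w$. List the pairs $(a,j)$ with $0<\theta_aj\le w$ by weakly decreasing width. Start from the cluster with $j_a=w/\theta_a$. At \emph{step} $(a,j)$ replace $Q_{a,j+1}$ by $Q_{a,j-1}$, so that $j_a$ drops from $j$ to $j-1$. Before and after this step we have a cluster with common point $\theta_aj$. At the end all $j_a=0$.

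\begin{lemma}\label{lem:lead}
For $j\ge0$ the operator $Q_{a,j}$ leads with $e^{j\vp_a}T_{\eta_a}$, and its inverse preserves $\cS_b$ for $b\ne a$. Moreover $Q_{a,j+1}Q_{a,j}^{-1}=e^{\vp_a}(1+N_j)$, where $N_j$ lowers height by an amount that tends to infinity with $j$.
\end{lemma}
\begin{proof}
The coefficient of $T_\nu$ in $Q_{a,j}$ is $e^{j\theta_a\nu}$ times a $\KK$-linear combination of finitely many rational functions independent of $j$. So as $j\to\infty$, all other terms fall arbitrarily far below the top term in height. This proves the last assertion, and the first for large $j$.

The first assertion now propagates through the steps by Proposition \ref{pp:Q}(3), because $2j\vp_a-j\al_a$ has smaller height than $2j\vp_a$. For $b\ne a$, both $Q_{a,j}$ and $(e^{j\vp_a}T_{\eta_a})^{-1}$ preserve $\cS_b$. Hence so does the geometric series for $Q_{a,j}^{-1}$.
\end{proof}

\begin{theorem}\label{th:create}
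For every tensor product $B$ of KR crystals, $\ch B=Q[B]\,1$. If $\g\ne\Adag$, then also
\begin{equation}\label{eq:N}
\ch B\cdot\prod_{\al>0}(1-e^{-\al})=\sum_m\mathrm w(m)\,e^{\la(m)},
\end{equation}
where the product is over the positive classical roots and the sum is over all configurations.
\end{theorem}
\begin{proof}
Put $\varrho=\sum\vp_a$. For $F\in\cS$ let $\psi(F)$ be the constant term of $F\sum_{u\in W}\sgn(u)e^{u\varrho}$. This functional vanishes on every $\cS_a$. By Lemma \ref{lem:invariant}, $Q[B]1\in\KK[P]^W$.

Assume first that $\g\ne\Adag$, and let $\la=\sum\la^{(a)}\vp_a\in P$. The coefficient of $e^\la$ in $Q[B]1\cdot\prod(1-e^{-\al})$ is $\psi(e^{-\la-\varrho}Q[B]1)$. For dominant $\la$ this is the coefficient of $\chi^\la$ in $Q[B]1$. By Lemma \ref{lem:lead}, for $w$ large it equals $\psi(F_0)$, where
\[
F_0=\prod_a\bigl(Q_{a,j_a+1}Q_{a,j_a}^{-1}\bigr)^{-\la^{(a)}-1}\,Q[B]\,1,\qquad j_a=w/\theta_a .
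\]

\emph{The expansion.} We rewrite $F_0$ step by step as a convergent sum of terms
\[
(\text{scalar})\cdot(\text{Laurent monomial in the current cluster})\cdot(\text{unused factors of }Q[B])\cdot1 .
\]
At step $(a,j)$ we first absorb the factors $Q_{a,j}$ of $Q[B]$ into the monomial. Then we move the power $Q_{a,j+1}^{-p-1}$ in the monomial to the far left and expand it as follows.

Let $\Y=\kappa_{a,j}Q[\Pi_{a,j}]\no{Q_{a,j}^2}^{-1}$. It leads with
\begin{equation}\label{eq:y}
y_{a,j}=q_a\,q^{-\langle aj,aj\rangle/2}\,t^{-o(a,j)}\,e^{-j\al_a}T_{-\al_a/\theta_a}.
\end{equation}
It commutes with $Q_{a,j}$, and $Q_{a,j-1}\Y=q_a\Y Q_{a,j-1}$. Proposition \ref{pp:Q}(3) gives $Q_{a,j+1}^{-1}=(1-\Y)^{-1}U$ with $U\doteq Q_{a,j}^{-2}Q_{a,j-1}$. By the $q$-binomial theorem, for every $p\in\Z$,
\begin{equation}\label{eq:expand}
Q_{a,j+1}^{-p-1}=\sum_{m\ge0}\qbin{p+m}{m}_{q_a}\Y^m\,U^{p+1}.
\end{equation}
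Call the summation index $m_j^{(a)}$.

At any stage the monomial leads with a multiple of $e^\mu T_\nu$, where
\[
\mu=-\la-\varrho+\sum k\,(L_k^{(b)}\vp_b-m_k^{(b)}\al_b),\qquad
\nu=\sum\theta_b^{-1}(L_k^{(b)}\vp_b-m_k^{(b)}\al_b),
\]
and the sums run over the completed steps $(b,k)$. When $j_a=j$, the exponent of $Q_{a,j+1}$ is $(\mu-\theta_aj\nu,\al_a)/(\vp_a,\al_a)$. So at step $(a,j)$, and for $j=0$ at the end, this exponent is $-\tilde p_j^{(a)}-1$, where
\[
\tilde p_j^{(a)}=\la^{(a)}-\sum_{b,k}\max(\theta_bk-\theta_aj,\,0)\,\frac{(L_k^{(b)}\vp_b-m_k^{(b)}\al_b,\ \al_a)}{\theta_b\,(\vp_a,\al_a)} .
\]
All $\tilde p_0^{(a)}$ vanish exactly when $\la(m)=\la$. In that case $\tilde p_j^{(a)}=p_j^{(a)}$.

\emph{The final terms.} By \eqref{eq:vacuum}, each final term is a multiple of $\prod_aQ_{a,1}^{-\tilde p_0^{(a)}-1}\cdot1$. If some $\tilde p_0^{(a)}<0$, this lies in $\cS_a$, and $\psi$ kills it. If all $\tilde p_0^{(a)}\ge0$ and one is positive, it lies below $e^{-\varrho}$ in height, and again $\psi$ kills it. So only configurations with $\la(m)=\la$ remain, and $\psi$ picks out the leading coefficient.

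Apart from the binomial coefficients, the leading term is obtained by applying the operators $y_{a,j}^{m_j^{(a)}}$, in the order of the steps, to
\[
e^{\wt B-\la-\varrho}=e^{-\varrho+\sum km_k^{(b)}\al_b}.
\]
Regard $m$ as a list of parts $(a,j)$ in that order. By \eqref{eq:y}, the part $(a,j)$ contributes $t^{-o(a,j)}$ times $q$ to the power
\[
\tfrac12\langle aj,aj\rangle+\sum_{\text{later parts }(b,k)}\langle aj,bk\rangle .
\]
These exponents add up to $cc(m)$. Hence $\psi(F_0)=\sum_{\la(m)=\la}\mathrm w(m)$. This is \eqref{eq:N} with $Q[B]1$ in place of $\ch B$.

\emph{Negative vacancy numbers.} Now let $\la$ be dominant. Repeat the expansion, but discard a term at step $(a,j)$ if $\tilde p_j^{(a)}<0$. In the terms that are kept, the exponent of $Q_{a,j_a}$ is always positive. Indeed it starts as $\la^{(a)}+1$, it equals $\tilde p_j^{(a)}+1$ after step $(a,j)$, and steps at other nodes cannot lower it.

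A discarded term therefore contains no negative power of an operator at node $a$. It lies in $\cS_a$ by Lemmas \ref{lem:invariant} and \ref{lem:lead}, so discarding it does not change $\psi$. For $\theta_aj>w$ we have $p_j^{(a)}=\la^{(a)}\ge0$. Thus $\psi(F_0)=\Mb_{\la,B}$, and Theorem \ref{th:XM} gives $Q[B]1=\ch B$.

\emph{Type $\Adag$.} Here $\varrho$ is the Weyl vector of type $C_n$, while $\chi^\la$ is of type $B_n$. So the coefficient of $\chi^\la$ in $Q[B]1$ is
\[
\psi\Bigl(\prod_i(1+x_i)^{-1}\,e^{-\la-\varrho}\,Q[B]1\Bigr).
\]
The operators $S_k^\tyC$ and $S_k^\tyB$ are spin operators for $C_n^{(1)}$ and $D_{n+1}^{(2)}$. Proposition \ref{pp:Q} and Lemma \ref{lem:lead} apply to them; their proofs are valid also for $n=1$. For $k\ge0$ put $E_k=S_k^\tyC(S_k^\tyB)^{-1}$. It leads with $1$ and preserves $\cS_a$ for $a<n$. As $k\to\infty$ it tends to the ratio of the top terms, which is $\prod(1+x_i)^{-1}$.

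We run the same expansion with the extra factor $E_{\lceil j_n/2\rceil}$ on the left. This factor changes only at the steps $(n,2k-1)$. There, by Proposition \ref{pp:Q},
\[
1-\Y\doteq(Q_{n,2k-2}Q_{n,2k-1}^{-1})(Q_{n,2k}Q_{n,2k-1}^{-1})
\doteq S^\tyB_{k-1}S^\tyC_k(S^\tyC_{k-1})^{-1}(S^\tyB_k)^{-1}\doteq E_{k-1}^{-1}E_k .
\]
Both ends lead with $1$, so $E_k=E_{k-1}(1-\Y)$. Multiplying \eqref{eq:expand} by $1-\Y$ replaces the binomial coefficient by $q^m\qbin{p+m-1}{m}_q$. Together with the factor $t^{-m}$ from \eqref{eq:y}, this is the modified factor in \eqref{eq:term}.

Terms with $\tilde p_j^{(a)}<0$ and $a<n$ lie in $\cS_a$ as before. Suppose $\tilde p_j^{(n)}<0$, where $j=j_n\ge0$. The exponent of $Q_{n,j}$ is positive, so we may move one copy of it to the left of the monomial. Since $E_{\lceil j/2\rceil}Q_{n,j}\doteq S^\tyC_{\lceil j/2\rceil}S^\tyC_{\lfloor j/2\rfloor}$, the term lies in $\cS_n$. The remaining terms again sum to $\Mb_{\la,B}$.
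\end{proof}

\section{$X=M=K$}\label{sec:XMK}

\subsection{Rectangles}

\begin{theorem}\label{th:main}
Let $\g$ be any algebra in the table, of any rank $n$. For every sequence $R$ of rectangles of heights at most $n'$,
\[
\ch B^R=\HH_R[X_n]=\sum_\mu K_{\mu,R}\,\sigma_\mu[X_n].
\]
Here $K_{\mu,R}$ is given by \eqref{eq:K}, and the sum includes the partitions with more than $n$ parts.
\end{theorem}
\begin{proof}
Order $R$ by weakly decreasing width. We have $\delta=2$ in type $D_n^{(1)}$ and $\delta\le1$ otherwise, so $2n'-1\le2n-\delta$. Lemma \ref{lem:degree} then gives
\[
\dg(H_{R_{i+1}}\cdots H_{R_k}1)\le s_i+n'-1\le s_i-r_i+2n-\delta .
\]
So Proposition \ref{pp:special} applies to each factor, and
\[
\HH_R[X_n]=q^{\|R\|}D_{r_1,s_1}\cdots D_{r_k,s_k}1=\no{D_{r_1,s_1}\cdots D_{r_k,s_k}}\,1 .
\]
Factor the operators of height $n'$ by Proposition \ref{pp:Q}(2). The operators coming from rectangles of a given width lie in one cluster, so we may sort them by width. The product becomes $Q[B^R]$. Now apply Theorem \ref{th:create}.
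\end{proof}

\begin{example}
Let $\g=A_2^{(2)}$, $R=((2),(1),(1))$ and $\la=(2)$. Then
\[
G_R=s_4+(q+q^2)s_{31}+q^2s_{22}+q^3s_{211}.
\]
The stable sum is $K_{(2),R}=q+2q^2+3q^3+q^4$. In rank one $\sigma_{211}[X_1]=-\chi^{(2)}$, and $K_{(211),R}=q^3$. Hence
\[
\Xb_{(2),B^R}=q+2q^2+2q^3+q^4 .
\]
In the fermionic formula, the configurations with $m_2^{(1)}=1$ and with $m_1^{(1)}=2$ contribute $q(1+q+q^2)$ and $q^2(1+q+q^2)$.
\end{example}

\subsection{Parabolic $q$-analogues}
Keep the notation $\ell$, $h_i$, $\mathcal D_R$ of Section \ref{sec:pleth}. The \emph{dual root system} is $C_\ell$ if $\he=\tyC$ and $D_\ell$ otherwise. Let $\widehat W$ be its Weyl group and $\hat\rho$ its Weyl vector. Put $d=n+\frac12$ if $\he=\tyB$ and $d=n$ otherwise. For a partition $\la\subseteq(\ell^n)$ let
\[
\hat\la=(d-\la^t_\ell,\dots,d-\la^t_1),\qquad\hat\mu=(d-h_1,\dots,d-h_\ell).
\]
Let $[\hat\la]=\{\hat\la\}$ for $C_\ell$. For $D_\ell$ let $[\hat\la]$ be the set consisting of $\hat\la$ and the weight obtained by negating its last coordinate. For a dominant weight $\kappa$ of the dual root system, define the parabolic $q$-analogue
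\[
\mathcal K_{\kappa,R}=\sum_{u\in\widehat W}\sgn(u)\;\frac1{\mathcal D_R(v)}\bigg|_{v^{u(\kappa+\hat\rho)-(\hat\mu+\hat\rho)}} .
\]

\begin{theorem}\label{th:lusztig}
Under the hypotheses of Theorem \ref{th:main}, for every partition $\la\subseteq(\ell^n)$,
\[
\Xb_{\la,B^R}=\sum_{\kappa\in[\hat\la]}\mathcal K_{\kappa,R}.
\]
In type $D_n^{(1)}$ the left side is unchanged when $\la_n$ is negated. All other one-dimensional sums of $B^R$ vanish.
\end{theorem}
\begin{proof}
Put $X=X_n$ in \eqref{eq:CT}. Let $f(v)=\prod_j(v_j^{1/2}+v_j^{-1/2})$ if $\he=\tyB$, and $f=1$ otherwise. Theorem \ref{th:main} becomes
\[
\ch B^R=\CT_v\;\frac{v^{\hat\mu}\prod_{\hat\al>0}(1-v^{\hat\al})}{\mathcal D_R(v)}\;f(v)\prod_{i,j}(x_i+x_i^{-1}+v_j+v_j^{-1}),
\]
where $\hat\al$ runs over the positive roots of the dual system. The classical dual Cauchy identities, which express skew Howe duality \cite{Ha}, state that
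\[
f(v)\prod_{i,j}(x_i+x_i^{-1}+v_j+v_j^{-1})=\sum_{\la\subseteq(\ell^n)}\sigma_\la[X_n]\sum_{\kappa\in[\hat\la]}\chi^\kappa(v^{-1}).
\]
Finally, Weyl's formula gives $\chi^\kappa(v^{-1})\prod(1-v^{\hat\al})=\sum_u\sgn(u)\,v^{\hat\rho-u(\kappa+\hat\rho)}$.
\end{proof}

\begin{remark}
For $A_{2n-1}^{(2)}$ and $\Adag$, the polynomial $\mathcal K_{\kappa,R}$ is the ordinary parabolic Lusztig $q$-analogue of type $C_\ell$ and $D_\ell$ respectively, for the Levi subgroup $\prod GL_{s_i}$. For $B_n^{(1)}$ and $D_n^{(1)}$ the Weyl group has type $D_\ell$, but the partition function also involves the vectors $2\ep_i$. This gives generalized Kostka--Foulkes polynomials of the kind sought in \cite{GILL}. The reversed labeling of $A_{2n-1}^{(2)}$, which also appears in \cite{GILL}, is not among the families of \cite{SZ2} and is not treated here.
\end{remark}

\subsection{Spin factors}
Let $\g$ be one of $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $D_{n+1}^{(2)}$. Its last nonspin node is $n_0=n'-1$. Let $B'$ be a tensor product of KR crystals at nodes $a\ge n_0$, and put $\ell'=(\wt B',\ep_1)$. For $N\ge n$ let $B'_N$ be the crystal of rank $N$ in the same family, obtained by adding $N-n$ to every node.

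The expression $(x_1\cdots x_N)^{\ell'}\ch B'_N$ is a symmetric polynomial in $x_1,\dots,x_N$. Let $N>n$, multiply \eqref{eq:N} by $(x_1\cdots x_N)^{\ell'}$, and set $x_1=0$. Only the configurations with $m^{(1)}=0$ survive, and they give the same expression in rank $N-1$. So there is a unique formal symmetric series $\phi_{B'}$ with
\[
\phi_{B'}[x_1+\dots+x_N]=(x_1\cdots x_N)^{\ell'}\ch B'_N\qquad(N\ge n).
\]
It is computed by the operators of Theorem \ref{th:create}.

Up to the order of its factors, every tensor product of KR crystals is of the form $B^R\otimes B'$ below, with only spin factors in $B'$.

\begin{theorem}\label{th:spin}
Let $R$ have heights at most $n_0$, and let $B'$ be as above. Then
\[
(x_1\cdots x_n)^{\ell'}\ch(B^R\otimes B')=\Bigl\langle\,\HH_R[X_n+Y],\ \phi_{B'}[x_1+\dots+x_n+(q-1)Y]\,\Bigr\rangle,
\]
where the Hall scalar product is taken in the alphabet $Y$.
\end{theorem}
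\begin{proof}
Suppose first that $B'=B^{R'}$, where $R'$ has heights $n_0$ and $n'$. Use variables $v'$ and heights $h'$ for $R'$. Theorem \ref{th:main} in all ranks $N\ge n$, together with \eqref{eq:CT}, gives
\[
\phi_{B'}[Z]=\CT_{v'}\;\prod_j{v'_j}^{\,n-h'_j}\,\frac{\mathcal N(v')}{\mathcal D_{R'}(v')}\prod_j\prod_{z\in Z}(1+zv'_j)(1+z/v'_j).
\]
By \eqref{eq:CT}, $\HH_R[X_n+Y]$ depends on $Y$ through $\prod_{i,y}(1+yv_i)$. The scalar product therefore produces the factor
\[
\Omega[(q-1)V(V'+V'^*)]=\prod_{i,j}\frac{(1-v_iv_j')(1-v_i/v_j')}{(1-qv_iv_j')(1-qv_i/v_j')} .
\]
These are exactly the factors of $\mathcal N/\mathcal D_{R\cup R'}$ that involve both $v$ and $v'$. So the right side is $(x_1\cdots x_n)^{\ell'}\HH_{R\cup R'}[X_n]$, and Theorem \ref{th:main} applies.

For general $B'$, fix $R$ and a Laurent monomial in $x_1,\dots,x_n$. Let $\Theta(B')$ be its coefficient in the difference of the two sides. Put $\gamma_j=\sum_k\min(j,k)L_k^{(n)}$ and $e(B')=n\ell'-(\wt B',\ep)$. We need three properties.

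(a) \emph{If the factors at nodes other than $n$ are fixed, then $\Theta(B')$ is a polynomial in finitely many of the $q_n^{\gamma_j}$.} Indeed, $(x_1\cdots x_N)^{\ell'}e^{\wt B'_N}$ does not depend on $L^{(n)}$, and each $\mathrm w(m)$ is such a polynomial. By \eqref{eq:N}, so is each coefficient of the left side and of $\phi_{B'}$. Only finitely many coefficients of $\phi_{B'}$ enter $\Theta(B')$.

(b) \emph{For $j\ge1$, with $\gamma_j$ computed from $B'$,}
\[
\Theta(B'\otimes B^{n,j}\otimes B^{n,j})=\Theta(B'\otimes B^{n,j+1}\otimes B^{n,j-1})+q_n^{\gamma_j+j}\,\Theta(B'\otimes\Pi_{n,j}).
\]
For $\ch$ in place of $\Theta$ this is the recursion of \cite{HKOTT,HKOTY}. To obtain it from \eqref{eq:N}, apply
\[
\qbin{p+m}{m}_{q_n}=\qbin{p+m-1}{m}_{q_n}+q_n^{\,p}\qbin{p+m-1}{m-1}_{q_n}
\]
to the factor $(n,j)$, and lower $m_j^{(n)}$ by one in the second sum. The coefficient $q_n^{\gamma_j+j}$ depends neither on the rank nor on $R$, and the three crystals have the same $\ell'$. So both sides of the theorem satisfy the recursion.

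(c) \emph{$\Theta(B')=0$ when $e(B')$ is large.} Indeed, $\phi_{B'}$ has no terms of degree below $e(B')$. So neither side has a term of total degree below $e(B')-|R|$.

The number $e(B')$ is a nonnegative integer independent of $L^{(n)}$, and tensoring with $\Pi_{n,j}$ increases it. By (c) we may use descending induction on $e(B')$. The last term in (b) then vanishes. The other two crystals in (b) have the same numbers $\gamma_i$, except that $\gamma_j$ drops by one.

The matrices $(\min(j,k))_{1\le j,k\le M}$ are invertible, so a polynomial as in (a) is determined by its values as $L^{(n)}$ varies. Hence the polynomial $\Theta$ is invariant under dividing any one of its variables by $q_n$. It is therefore constant.

To evaluate it, take $L^{(n)}=L^{(n-1)}$ in type $D_n^{(1)}$ and $L^{(n)}=0$ otherwise. Then $B'$ has the form $B^{R'}$, so $\Theta=0$ by the first part of the proof.
\end{proof}

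\begin{example}
In type $D_n^{(1)}$ let $B'=B^{n,1}$ and $R=((1))$. Then $\phi_{B'}=\sum_ke_{2k}$ and $\HH_R=s_1$. Since $s_1^\perp\phi_{B'}=\sum_ke_{2k+1}$, the theorem gives
\[
\ch(B^{1,1}\otimes B^{n,1})=\chi^{\vp_1}\chi^{\vp_n}+(q-1)\chi^{\vp_{n-1}}=\chi^{\vp_1+\vp_n}+q\,\chi^{\vp_{n-1}} .
\]
\end{example}

\end{document}
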